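# A Berele correspondence for folded groups: branching from E₆ to F₄, and Greene's theorem for symplectic insertion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct one Robinson–Schensted correspondence for the three restrictions $SL_{2n}\downarrow Sp_{2n}$, $Spin_{2n}\downarrow Spin_{2n-1}$ and $E_6\downarrow F_4$. It is defined by tensoring a crystal element with its own dual. It gives a positive combinatorial rule for restricting every irreducible representation of $E_6$ to $F_4$. In type A it is Berele's correspondence. We deduce a Greene–Kleitman theorem and a Steinberg-type geometric interpretation for Berele insertion, answering two questions of Roby and Terada.

## 1. Introduction

### 1.1. Previous results

Berele insertion [Be] decomposes tensor powers of the vector representation of $Sp_{2n}$ using King's tableaux [Ki]. Roby and Terada [RT] described it by local rules. They asked for a Greene–Kleitman invariant, a geometric interpretation and a quantum interpretation, and reported that all attempts at the first had failed. Watanabe [W1] found the quantum interpretation. To my knowledge the other two questions have remained open.

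Behind these questions is a branching problem. Littelmann's rules [Li] cover tensor products and Levi subgroups, but not fixed subgroups of diagram involutions.

- For $SL_{2n}\downarrow Sp_{2n}$ there are type-specific positive rules, including those of Sundaram [Su], Kwon [Kw] and Schumann–Torres [ST].
- The orthogonal case is the classical Gelfand–Tsetlin rule. Watanabe [W2] gives a tableau version.
- For $E_6\downarrow F_4$, Niemann [Ni] treats special families of highest weights, Pasquier–Ressayre [PR] prove saturation, and Francone–Ressayre [FR] describe the multiplicity spaces by linear algebra. I know of no earlier positive combinatorial rule for all highest weights.

Theorem A gives such a rule, with the same statement for all three pairs. Theorems B and C answer the two remaining questions.

### 1.2. The correspondence

Let $G$ be simply connected, let $\sigma$ be its diagram involution, and let $K=G^\sigma$. We use Bourbaki numbering and the following sets $J$ of nodes.

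| $G$ | $K$ | $J$ |
|---|---|---|
| $SL_{2n}$ | $Sp_{2n}$ | $\{1,3,\dots,2n-1\}$ |
| $Spin_{2n}$, $n\ge4$ | $Spin_{2n-1}$ | $\{2,\dots,n\}$ |
| $E_6$ | $F_4$ | $\{2,3,4,5\}$ |

The semisimple subgroup $G_J$ with nodes $J$ is conjugate to the long-root subgroup of $K$. Fix such a conjugation and regard $G_J$ as a subgroup of $K$. It has full rank in $K$.

Normalize roots by $\langle\alpha,\alpha\rangle=2$. Write $\bar\mu$ for the restriction of a weight $\mu$ to the standard torus of $K$. For $\lambda=\bar\mu$ put $\hat\lambda=\mu+\sigma\mu$. The map $\lambda\mapsto\hat\lambda$ is well defined and injective, and $\lambda$ is dominant exactly when $\hat\lambda$ is. Put $\tau=-w_0\sigma$. This is the identity, except in type $D_n$ with $n$ even, where $\tau=\sigma$.

A *crystal* means a finite union of the crystals $B(\mu)$ of irreducible $G$-modules $V_\mu$. We write $xy$ for $x\otimes y$, in the convention compatible with row insertion:
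$$
\begin{aligned}
\varphi_i(xy)&=\max\{\varphi_i(x),\ \varphi_i(y)+\langle \operatorname{wt}x,\alpha_i\rangle\},\\
\varepsilon_i(xy)&=\max\{\varepsilon_i(y),\ \varepsilon_i(x)-\langle \operatorname{wt}y,\alpha_i\rangle\}.
\end{aligned}\tag{1}
$$
Let $[x]\in\bigsqcup_\mu B(\mu)$ be the position of $x$ in its connected component. Let $[x]_J$ be the analogous position in its component as a $G_J$-crystal.

The twisted dual $B^\dagger=\{x^\dagger:x\in B\}$ is defined by $\operatorname{wt}x^\dagger=-\tau\operatorname{wt}x$ and $f_i(x^\dagger)=(e_{\tau i}x)^\dagger$. Then $(xy)^\dagger=y^\dagger x^\dagger$ and $B(\mu)^\dagger\cong B(\sigma\mu)$.

Call $x$ *$J$-lowest* if $\varphi_j(x)=0$ for all $j\in J$. Let $x^-$ be the $J$-lowest element of the $J$-component of $x\in B$. Define
$$D(x)=(x^-)^\dagger\,x^-\in B^\dagger\otimes B,\qquad P(x)=([D(x)],[x]_J).$$
Let $Q(x)$ be the connected component containing $D(x)$, and let $\Lambda(x)$ be its highest weight.

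**Theorem A.** *We have $\Lambda(x)=\hat\lambda$ for a unique dominant weight $\lambda=\operatorname{sh}(x)$ of $K$. Let $\mathcal P(\lambda)$ be the set of values of $P$ on elements of shape $\lambda$ in all crystals. Let $\mathcal Q(B,\lambda)$ be the set of values of $Q$ on elements of shape $\lambda$ in $B$. Then:*

1. *$P(xy)$ depends only on $P(x)$ and $[y]$.*
2. *$(P,Q):B\to\bigsqcup_\lambda\mathcal P(\lambda)\times\mathcal Q(B,\lambda)$ is a bijection.*
3. *$|\mathcal Q(B(\mu),\lambda)|$ is the multiplicity $m_{\mu\lambda}$ of the irreducible $K$-module $V^K_\lambda$ in $V_\mu$.*
4. *$\mathcal P(\lambda)$ is the $G_J$-crystal of $V_\lambda^K$. In particular it has the character of $V_\lambda^K$.*

**Corollary (branching rule).** *Choose a dominant $\nu$ with $\bar\nu=\lambda$, and let $b_\nu$ be the lowest element of $B(\nu)$. Then*
$$m_{\mu\lambda}=\#\{x\in B(\mu):\ x\text{ is $J$-lowest and }[x^\dagger x]=[b_\nu^\dagger b_\nu]\}.$$

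### 1.3. Berele insertion

Rename the letters $1<\bar1<\dots<n<\bar n$ as $1<2<\dots<2n$. A *subword* is a set of positions in a word. Let $d_r(A)$ be the length of the longest strictly decreasing subsequence of the subword $A$ that uses only letters $\le2r$.

**Theorem B.** *For $G=SL_{2n}$, the correspondence of Theorem A on words is Berele's correspondence, up to bijective relabelling of the $P$-symbols and of the $Q$-symbols. If the Berele tableau of $w$ has shape $\lambda$, then*
$$
\lambda_1+\dots+\lambda_k=\max_{A,A'}\bigl(|A|+|A'|-|w|\bigr),\tag{2}
$$
*where $A,A'$ range over subwords, possibly overlapping, such that*
$$d_n(A)\le k,\qquad d_r(A)+d_r(A')\le2r\quad(1\le r\le n).$$

The first condition says that $A$ is a union of $k$ weakly increasing subsequences. Without the second condition, the right side of (2) is Greene's invariant [Gr]. Section 7 extends (2) to filtered posets and gives a dual formula in terms of chains.

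For example, the running example of [RT] is
$$w=6\,1\,4\,6\,5\,2\,1\,3\,6\,2\,4\,3\,5\,4\,2\,3\,3\,6\,1\,3,$$
of shape $(5,3)$. For $k=1$, take $A=\{2,7,10,15,16,17,20\}$ and let $A'$ omit positions 6 and 19. This gives $7+18-20=5$.

For the geometric statement, let $\Phi_1\subset\dots\subset\Phi_{2n}$ be the standard flag of $\mathbb C((z))^{2n}$. Consider chains of lattices
$$\mathbb C[[z]]^{2n}=\mathcal L_0\subset\mathcal L_1\subset\dots\subset\mathcal L_\ell$$
with one-dimensional steps. The *word* of a chain has as its $s$th letter the least $a$ with $\mathcal L_s\cap\Phi_a\ne\mathcal L_{s-1}\cap\Phi_a$. The chains with word $w$ form an irreducible variety $\Omega_w$. Let $\iota$ swap coordinates $2r-1$ and $2r$ for every $r$.

**Theorem C.** *For a generic chain in $\Omega_w$, the Jordan types of $z$ on*
$$\mathcal L_s/(\mathcal L_s\cap\iota\mathcal L_s),\qquad 0\le s\le\ell,$$
*form the up-down tableau that Berele insertion assigns to $w$.*

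This parallels Steinberg's theorem [St], whose lattice version reads Schensted's recording tableau from the quotients $\mathcal L_s/\mathcal L_0$.

The main step in the proofs is the Exchange Lemma of §4, which uses Berenstein and Kazhdan's lifts of crystals to totally positive group elements. Doubling a word is familiar from domino insertion. Nadler's duality for real groups [Na] suggested the use of a symmetric subgroup on the Langlands dual side.

## 2. Positive lifts

Let $\mathbb F$ be the field of real Puiseux series in $t^{-1}$. The degree of a series is its largest exponent, and a series is positive if its leading coefficient is positive. Put $\mathcal O=\{a:\deg a\le0\}$. The degree of a vector is the largest degree of its coordinates in a real basis.

Let $H$ be the split simply connected real group of the same type as $G$. Fix a pinning, with torus $T$, unipotent subgroups $U^\pm$ and simple root subgroups $u_i^\pm(s)$. Points are over $\mathbb F$ unless stated otherwise. Define additive characters $\chi_i$ of $U^\pm$ by $\chi_i(u_j^\pm(s))=\delta_{ij}s$. For $h\in T$, define the rational weight $\deg h$ by $\langle\deg h,\omega\rangle=\deg\omega(h)$.

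Let $U^\pm_{>0}$ consist of the products $u^\pm_{i_1}(s_1)\cdots u^\pm_{i_N}(s_N)$ along a reduced word for $w_0$, with all $s_a>0$. Let $T_{>0}$ consist of the elements on which all characters are positive. Put $\mathcal X=U^+_{>0}T_{>0}$. The *coordinates* of $M=uh\in\mathcal X$ are the parameters $s_a$ of $u$, together with $h$. For $c>0$ put
$$p_i(M)=\chi_i(u),\qquad q_i(M)=p_i(M)/\alpha_i(h),$$
$$f_i^c(M)=u_i^-\!\left(\frac{c-1}{p_i(M)}\right)M\,u_i^-\!\left(\frac{c^{-1}-1}{q_i(M)}\right).$$

We use two known results.

**(F1)** [Lu, BZ]. The parameters $s_a$ give an open embedding of a torus in $U^\pm$, and changes of reduced word are subtraction-free. The set $U^\pm_{>0}$ is stable under multiplication by $u_i^\pm(s)$ for $s>0$. For a suitable fixed representative $\dot w_0$, each $M\in\mathcal X$ has a unique factorization
$$M=v\,\eta\,\dot w_0\,v',\qquad v,v'\in U^-_{>0},\quad \eta=\eta(M)\in T_{>0}.\tag{3}$$
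Since $M\in U^+T$, it is determined by $(v,\eta)$.

Call $M$ a *lift* if its coordinates have integral degrees (for $h$, degree in the weight lattice) and
$$\deg\sum_i\bigl(\chi_i(v)+\chi_i(v')\bigr)\le0.$$
By positivity, this inequality implies $v,v'\in U^-(\mathcal O)$.

**(F2)** [BK]. Lifts, modulo equality of the degrees of their coordinates, are in bijection with $\bigsqcup_\mu B(\mu)$. If $M=uh$ lifts $x\in B(\mu)$, then
$$\operatorname{wt}x=\deg h,\quad \mu=\deg\eta,\quad\varphi_i(x)=\deg p_i,\quad\varepsilon_i(x)=\deg q_i.$$
The element $f_i^c(M)$ lifts $f_i^{\deg c}x$ whenever the latter is defined, negative powers meaning powers of $e_i$. If $M,N$ lift $x,y$, then $MN$ lifts $[xy]$.

This is Main Theorem 6.15 of [BK], together with the crystal multiplication constructed there. We have applied the Chevalley involution and replaced valuation by degree. We have also identified positive elements of $H$ with those of its adjoint group, which is Langlands dual to $G$. A lift of $[x]$ will also be called a lift of $x$. Real elements of $\mathcal X$ lift the element of $B(0)$.

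An $SL_2$ calculation gives, for $M=uh$,
$$f_i^c(MN)=f_i^{c_1}(M)\,f_i^{c/c_1}(N),\qquad c_1=\frac{c\,p_i(M)+\alpha_i(h)p_i(N)}{p_i(M)+\alpha_i(h)p_i(N)}.\tag{4}$$
The two inner factors from $U^-$ cancel. Taking degrees in $c_1$ gives the tensor product rule. So if $M,N$ lift $x,y$, the two factors in (4) lift the two factors of $f_i^{\deg c}(xy)$.

Define an anti-involution of $H$ by
$$u_i^\pm(s)^\dagger=u^\pm_{\tau i}(s),\qquad h^\dagger=\tau(h)^{-1}.$$
Then $\theta(g)=(g^\dagger)^{-1}$ is an involution preserving $U^+$, $U^-$ and $T$. Let $L$ be the standard Levi subgroup of $H$ with nodes $J$. Its real totally positive part $L_{>0}=U^-_{J,>0}T_{>0}U^+_{J,>0}$, with all three factors real, is Zariski dense in $L$.

**Lemma 1.** *Let $M$ lift $x$.*

*(a) $M^\dagger$ lifts $x^\dagger$.*

*(b) If $s>0$ has degree zero, then $u_i^-(s)Mv$ lifts $f_i^{\varphi_i(x)}x$ for some $v\in U^-(\mathcal O)$. This element has the form $f_i^c(M)$.*

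*(c) Two lifts with the same $\eta$ are connected, through lifts, by operators $f_i^c$.*

*(d) Suppose $x$ is $J$-lowest and $M=u_0M'$, where $u_0\in U^+_{>0}(\mathbb R)$ and $M'$ lifts $x$. Then $gMU^-$ contains a lift of $x$ for every $g\in L_{>0}$.*

We call lifts of the form in (d) *good*. Every $J$-lowest element has one.

*Proof.* (a) The map $\dagger$ preserves lifts and their equivalence relation. It satisfies $p_{\tau i}(M^\dagger)=q_i(M)$ and $(f_i^cM)^\dagger=f_{\tau i}^{1/c}(M^\dagger)$. Hence it induces the unique isomorphism $B(\mu)^\dagger\cong B(\sigma\mu)$.

(b) Take $c=1+sp_i(M)$, which has degree $\varphi_i(x)$.

(c) Let $v_1,v_2\in U^-(\mathcal O)$ be the left factors in (3) of the two lifts. Take a real element of $U^-_{>0}$ and multiply all its parameters by a large real number, obtaining $v$. This rescaling is conjugation by a positive torus element, and $U^-_{>0}(\mathbb R)$ is open. Therefore the residues of $vv_1^{-1}$ and $vv_2^{-1}$ lie in $U^-_{>0}(\mathbb R)$. So both elements have positive parameters of degree zero. By (b), both lifts can be moved to the lift with data $(v,\eta)$. Finally, $f_i^{1/c}$ inverts $f_i^c$.

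(d) Write $g=vhu$ as in the definition of $L_{>0}$. The element $huu_0\in\mathcal X$ is real, so $huM$ lifts $x$. Now apply (b) to the factors of $v$, using $\varphi_j(x)=0$ for $j\in J$. ∎

## 3. An estimate in types D and E₆

Let $V$ be the vector representation of $H$ in type $D_n$, with weights $\pm\zeta_i$, and the adjoint representation in type $E_6$. It has an invariant symmetric form $(\ ,\ )$ and an orthogonal involution $\Theta$ with $\Theta g\Theta=\theta(g)$. Put $\beta(a,b)=(\Theta a,b)$, so that $\beta(ga,b)=\beta(a,g^\dagger b)$. We extend these forms, and orthogonal projections $\operatorname{pr}$, to exterior powers.

We choose a subspace $Y\subset V$, a weight $\gamma$, and weight vectors $\xi_1,\dots,\xi_r$, where $r=\dim Y-1$.

* **Type $D_n$.** Let $Y$ be the eigenspace of $\Theta$ that does not contain the vectors of weight $\pm\zeta_1$. The signs of $\Theta$ on $\pm\zeta_i$ alternate with $i$, except that for even $n$ it interchanges the two lines of weight $\pm\zeta_n$. Thus $\dim Y=n-1$. Take $\gamma=\zeta_2$, and let $\xi_i$ have weight $-\zeta_i$.

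* **Type $E_6$.** Take the root $\gamma=\alpha_2+\alpha_3+\alpha_4+\alpha_5$, and let $Y$ be its subalgebra $\mathfrak{sl}_2$. Here $\Theta$ acts on root spaces by $(-1)^{\text{height}}$. Every $\langle\gamma,\alpha_i\rangle$ is odd, so the roots of even height are $\pm\gamma$ and the roots orthogonal to $\gamma$. Thus the fixed Lie algebra is $Y\oplus\mathfrak{sl}_6$. Let $\xi_1,\xi_2$ have weights $-\omega_2$ and $-\omega_2+\alpha_2$.

In both cases $Y$ is nondegenerate and $H^\theta$-stable. It contains weight vectors $y_{\pm\gamma}$, and has no component in weights above $\gamma$ or below $-\gamma$. The weight $\gamma$ is a combination of the $\alpha_j$, $j\in J$, with all coefficients strictly positive.

The vector $\xi^{(i)}=\xi_1\wedge\dots\wedge\xi_i$ is fixed by $U^-$. Write $-\varpi_i$ for its weight. The $\varpi_i$ are exactly the $\sigma$-fixed fundamental weights: $\omega_1,\dots,\omega_{n-2}$ in type $D_n$, and $\omega_2,\omega_4$ in type $E_6$. For $M,N\in\mathcal X$, factorization (3) gives
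$$\beta(M\xi^{(i)},N\xi^{(i)})=C_i\,\varpi_i\bigl(\eta(M^\dagger N)\bigr),\qquad C_i\in\mathbb R^\times.\tag{5}$$

**Lemma 2.** *(a) There is $C\in\mathbb R^\times$ such that, for all $g\in H$ and all $a,b\in g\cdot\operatorname{span}(\xi_1,\dots,\xi_r)$,*
$$(\operatorname{pr}_Ya,\operatorname{pr}_Yb)=C\beta(a,b).$$

*(b) For $1\le i\le r$, the $L$-module $\bigwedge^iV$ has a unique irreducible summand $S_i$ of largest dimension. Every decomposable $W\in\bigwedge^iV(\mathbb F)$ satisfies $\deg\operatorname{pr}_YW\le\deg\operatorname{pr}_{S_i}W$.*

*Proof.* (a) In type D the subspace is isotropic. The contributions of $Y$ and $Y^\perp$ to $(a,b)$ are therefore opposite, and $C=\pm\frac12$.

In type $E_6$, all nonzero vectors of the subspace lie in the highest weight orbit. The restrictions of quadratic forms to this orbit form an irreducible $H$-module. By the Cartan–Helgason theorem [He], its space of $H^\theta$-invariants has dimension at most one. So $\beta(a,a)$ and $(\operatorname{pr}_Ya,\operatorname{pr}_Ya)$ are proportional on the orbit.

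The first form is nonzero by (5). For the second, embed $Y$ as the upper left block of a root subalgebra $\mathfrak{sl}_3$. The matrix
$$\begin{pmatrix}1&0&1\\0&0&0\\-1&0&-1\end{pmatrix}$$
is nilpotent of rank one, so it lies in the orbit. Its projection $\operatorname{diag}(\frac12,-\frac12)$ is not isotropic. Polarization now proves (a).

(b) Let $V_J\supset Y$ be the span of the weight spaces $\pm\zeta_2,\dots,\pm\zeta_n$ in type D. In type $E_6$, let it be the derived Lie algebra $\mathfrak{so}_8$ of $L$. In type D, and in type $E_6$ with $i=1$, we have $S_i=\bigwedge^iV_J$, and the claim is immediate.

In the remaining case $\bigwedge^2\mathfrak{so}_8$ has irreducible summands of dimensions 350 and 28. Take $S_2$ to be the first, which is the kernel of the bracket. The summands of $V/V_J$ have dimension at most 8, so all other summands of $\bigwedge^2V$ have dimension less than 350.

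The 28-dimensional summand consists of the alternating forms $(\xi,[\cdot,\cdot])$. For $\xi\ne0$ these have rank at least 10, so none is decomposable. If $\operatorname{pr}_{V_J}W\ne0$, its leading coefficient is decomposable by the Plücker relations, and hence has nonzero projection to $S_2$. Therefore
$$\deg\operatorname{pr}_{S_2}W=\deg\operatorname{pr}_{V_J}W\ge\deg\operatorname{pr}_YW.\qquad∎$$

**Lemma 3.** *Let $M$ be a good lift of a $J$-lowest element $x$, and put $Z_i=\operatorname{pr}_Y(M\xi^{(i)})$. Then*
$$\deg(Z_i,Z_i)=2\deg Z_i=\langle\Lambda(x),\varpi_i\rangle\qquad(1\le i\le r).$$

*Proof.* Put $W=M\xi^{(i)}$ and $d=\langle\Lambda(x),\varpi_i\rangle$. Lemma 1(a,d) and (5) give $\deg\beta(W,gW)=d$ for $g=1$ and for all $g\in L_{>0}$. Hence $\deg\beta(W,AW)\le d$ for every operator $A$ in the real span of $L_{>0}$.

By its uniqueness, $S_i$ has multiplicity one and is self-dual and $\Theta$-stable. Thus $\beta$ is nondegenerate on $S_i$, and $S_i^\perp$ is the sum of the other isotypic components. By Zariski density and Burnside's theorem, the span of $L_{>0}$ contains every endomorphism of $S_i$, extended by zero on $S_i^\perp$. Choose such an $A$ for which $\beta(\cdot,A\cdot)$ is positive definite on $S_i$. This gives $2\deg\operatorname{pr}_{S_i}W\le d$.

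By Lemma 2(b), $2\deg Z_i\le d$. By Lemma 2(a), $(Z_i,Z_i)=C^i\beta(W,W)$ has degree $d$. Since $\deg(Z_i,Z_i)\le2\deg Z_i$, equality holds throughout. ∎

## 4. The Exchange Lemma

We return to all three types. The involution $y^\dagger x\mapsto(y^\dagger x)^\dagger=x^\dagger y$ of $B^\dagger\otimes B$ fixes exactly the elements $x^\dagger x$. It preserves any component containing a fixed point. Hence $\Lambda(x)$ is $\sigma$-invariant. Moreover, within such a component, whether $z$ is fixed depends only on $[z]$.

**Lemma 4.** *$\Lambda(x)=\hat\lambda$ for a dominant weight $\lambda$ of $K$.*

*Proof.* We may assume that $x\in B(\mu)$ is $J$-lowest. In type A, the element $x^\dagger x$ has weight zero. So $\Lambda(x)$ is a $\sigma$-invariant element of the root lattice. It therefore has the form
$$(\lambda_1,\dots,\lambda_n,-\lambda_n,\dots,-\lambda_1)=\hat\lambda.$$

In the other types, choose a good lift $u_0M'$ in which the coordinates of $M'$ are powers of $t$. Then $\deg Z_i\in-\langle\mu,\varpi_i\rangle+\mathbb Z$. Also $2\varpi_i=\varpi_i-w_0\varpi_i$ lies in the root lattice. Lemma 3 gives
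$$\langle\mu+\sigma\mu-\Lambda(x),\varpi_i\rangle\in4\langle\mu,\varpi_i\rangle+2\mathbb Z=2\mathbb Z.$$
Thus $\mu+\sigma\mu-\Lambda(x)$ is a $\sigma$-invariant integral combination of simple roots, with even coefficients at the fixed nodes. It equals $\nu+\sigma\nu$ for some $\nu$ in the root lattice. Take $\lambda=\overline{\mu-\nu}$. ∎

**Exchange Lemma.** *Let $x_1\in B(\mu_1)$ and $x_2\in B(\mu_2)$ be $J$-lowest, with $\Lambda(x_1)=\Lambda(x_2)$. Then there is a $J$-lowest $x_3\in B(\mu_1)$ with*
$$Q(x_3)=Q(x_1),\qquad[x_3^\dagger x_3]=[x_2^\dagger x_2].$$

*Proof.* The element of $Q(x_1)$ in position $[x_2^\dagger x_2]$ is fixed by $\dagger$, so it has the form $x_3^\dagger x_3$. We must show that $x_3$ is $J$-lowest.

**Step 1: an inequality from the crystal.** By (1), every $x$ satisfies
$$\varepsilon_j(x^\dagger x)=\max\{\varphi_j(x),\varphi_{\tau j}(x)\}-\langle\operatorname{wt}x,\alpha_j\rangle.\tag{6}$$
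Put $\delta=\operatorname{wt}x_3-\operatorname{wt}x_2$. Comparing (6) for $x_2$ and $x_3$ gives
$$\langle\delta,\alpha_j\rangle=\max\{\varphi_j(x_3),\varphi_{\tau j}(x_3)\}\ge0\qquad(j\in J).\tag{7}$$
It suffices to show that some combination of these numbers with strictly positive coefficients is at most zero.

**Step 2: an element of $H^\theta$.** Choose good lifts $M_1,M_2$ of $x_1,x_2$, and put $X_a=M_a^\dagger M_a$. Since $X_a^\dagger=X_a$, uniqueness in (3) gives
$$X_a=v_a^\dagger\,\eta_a\,\dot w_0\,v_a$$
and shows that $\eta_1/\eta_2$ is $\sigma$-fixed. This ratio is positive and has degree zero. Multiply $M_2$ on the right by $w_0\bigl((\eta_1/\eta_2)^{1/2}\bigr)$. It remains a good lift of $x_2$, and now $\eta_1=\eta_2$.

With $v=v_1^{-1}v_2$ we have $X_2=v^\dagger X_1v$. Therefore
$$\kappa=M_1vM_2^{-1}$$
satisfies $\kappa^\dagger\kappa=1$. That is, $\kappa\in H^\theta$.

By Lemma 1(c), a sequence of operators $f_i^c$ takes $X_1$ to $X_2$. The corresponding crystal operators take $x_1^\dagger x_1$ to $x_3^\dagger x_3$. Apply the sequence to the pair $(M_1^\dagger,M_1)$ using (4). The second factor becomes a lift $M_3=v'M_1v''$ of $x_3$, where $v',v''\in U^-$ and $X_2\in U^-X_1v''$. Uniqueness in (3) forces $v''=v$.

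Consequently $\kappa=(v')^{-1}M_3M_2^{-1}$ has a Gauss decomposition
$$\kappa=u^-hu^+,\qquad u^\pm\in U^\pm,\quad h\in T,\quad\deg h=\delta.\tag{8}$$
All three factors are $\theta$-fixed, by uniqueness of this decomposition.

**Step 3, type A.** Here $\theta$ is conjugation by $\operatorname{diag}(1,-1,1,-1,\dots)$. So $H^\theta$ preserves the odd and the even coordinate subspaces. It has the character $\psi=\det_{\rm odd}/\det_{\rm even}$. By (7) and (8),
$$\deg\psi(\kappa)=\sum_{j\in J}\langle\delta,\alpha_j\rangle\ge0.$$
Interchanging $(x_1,M_1)$ and $(x_2,M_2)$ replaces $\kappa$ by $\kappa^{-1}$. The same argument then gives $\deg\psi(\kappa^{-1})\ge0$. So the sum is zero.

**Step 3, types D and $E_6$.** For $a=1,2$, let $Y_{a,i}\subset Y(\mathbb F)$ be the $i$-dimensional subspace with Plücker vector $\operatorname{pr}_Y(M_a\xi^{(i)})$. These subspaces form a complete flag, ending in $Y_{a,r+1}=Y(\mathbb F)$.

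By Lemma 3, the Gram determinant of the lattice $Y_{a,i}\cap Y(\mathcal O)$ is a unit. Gram–Schmidt orthogonalization therefore gives an orthogonal basis of $Y(\mathcal O)$, adapted to the flag, whose vectors have norms in $\mathcal O^\times$.

Now $\kappa M_2\xi^{(i)}=M_1\xi^{(i)}$, and $\kappa$ commutes with $\operatorname{pr}_Y$. So $\kappa$ is an isometry of $Y(\mathbb F)$ taking the second flag to the first. It takes each vector of the second basis to a multiple of the corresponding vector of the first. Comparing norms shows that the multiplier is a unit. Hence $\kappa$ preserves $Y(\mathcal O)$.

Since $u^\pm$ preserves $Y$, it fixes $y_{\pm\gamma}$. Therefore
$$(y_{-\gamma},\kappa y_\gamma)=\gamma(h)\,(y_{-\gamma},y_\gamma).$$
The left side lies in $\mathcal O$, so $\langle\delta,\gamma\rangle\le0$. This is the required inequality. ∎

## 5. Proof of Theorem A

Lemma 4 shows that the shape is defined.

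**Part 1.** By (1), the first factor of a $J$-lowest product is $J$-lowest. The tensor product rule therefore gives $(xy)^-=x^-y'$, where $y'$ depends only on $[x]_J$ and $y$. Then $D(xy)=(y')^\dagger D(x)y'$, whose position depends only on $[D(x)]$ and $[y']$. Also $[xy]_J$ depends only on $[x]_J$ and $[y]_J$.

**Part 2.** The data $[D(x)]$ and $Q(x)$ determine $D(x)$, hence $x^-$. Together with $[x]_J$ they determine $x$. So the map is injective.

By (6), $\varepsilon_j(x^-)=\varepsilon_j(D(x))$ for $j\in J$. Thus $[D(x)]$ determines the isomorphism type of the $J$-component of $x$. The Exchange Lemma now gives surjectivity. We also see that $\mathcal P(\lambda)$ is a finite union of irreducible $G_J$-crystals, and that $P$ is a morphism of $G_J$-crystals.

**Part 3.** We count elements of shape zero in two ways.

Let $z$ be $J$-lowest. By (1), if $z^\dagger z$ lies in a trivial component, then $z$ is a highest weight element. Its weight then vanishes on $J$. Conversely, a weight vanishing on $J$ is $\tau$-fixed, so for a highest element $z$ of such a weight, $z^\dagger z$ is highest of weight zero. The $J$-component of such a $z$ is a single point.

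Thus $B(\mu)$ has one element of shape zero if $\mu$ vanishes on $J$, and none otherwise. For our three pairs, the Cartan–Helgason theorem [He, Kr] says that $\dim(V_\mu)^K$ is one if $\mu$ vanishes on $J$, and zero otherwise. So in any crystal the elements of shape zero count the $K$-invariants.

Put $a_{\mu\lambda}=|\mathcal Q(B(\mu),\lambda)|$. Let $b_{\nu\lambda}$ count the pairs in $\mathcal P(\lambda)\times B(\nu)$ whose product, defined by Part 1, has shape zero. All $K$-modules are self-dual. Counting elements of shape zero in $B(\mu)\otimes B(\nu)$ therefore gives
$$\sum_\lambda a_{\mu\lambda}b_{\nu\lambda}=\dim(V_\mu\otimes V_\nu)^K=\sum_\lambda m_{\mu\lambda}m_{\nu\lambda}.\tag{9}$$

Order the dominant weights $\lambda$ of $K$ by the dominance order on $\hat\lambda$. Then $m_{\mu\lambda}=0$ unless $\lambda\le\bar\mu$, and $m_{\mu\bar\mu}=1$.

The same holds for $a_{\mu\lambda}$. Indeed, all weights of $B(\sigma\mu)\otimes B(\mu)$ are at most $\mu+\sigma\mu$. The unique component of that highest weight contains $b_\mu^\dagger b_\mu$, which is a highest element tensored with a lowest element.

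If $b_{\nu\lambda}\ne0$, then $B(\sigma\nu)\otimes B(\hat\lambda)\otimes B(\nu)$ has a trivial component. Since $-w_0\hat\lambda=\hat\lambda$, this forces $\lambda\le\bar\nu$.

Take a finite lower set of dominant weights of $K$, and choose a dominant weight of $G$ restricting to each. On these representatives (9) becomes an identity of square matrices,
$$\mathsf a\,\mathsf b^{T}=\mathsf m\,\mathsf m^{T}.$$
Here $\mathsf a,\mathsf m$ are lower unitriangular and $\mathsf b$ is lower triangular. Uniqueness of LU factorization gives $\mathsf a=\mathsf b=\mathsf m$.

For arbitrary $\mu$, choose the lower set to contain $\bar\mu$. Then (9) gives $(a_{\mu\lambda})_\lambda\,\mathsf m^T=(m_{\mu\lambda})_\lambda\,\mathsf m^T$. Hence $a_{\mu\lambda}=m_{\mu\lambda}$.

**Part 4.** By Parts 2 and 3, as characters of $G_J$,
$$\sum_\lambda m_{\mu\lambda}\operatorname{ch}\mathcal P(\lambda)=\operatorname{ch}V_\mu=\sum_\lambda m_{\mu\lambda}\operatorname{ch}V_\lambda^K.$$
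Unitriangularity gives $\operatorname{ch}\mathcal P(\lambda)=\operatorname{ch}V^K_\lambda$.

We saw that $\operatorname{sh}(b_\nu)=\bar\nu$. The Corollary follows by counting the fibre of $P$ over $P(b_\nu)$. ∎

## 6. Proofs of Theorems B and C

Let $G=SL_{2n}$. We allow lifts to be multiplied by positive scalars. Then $M^\dagger=RM^{-1}R$, where $R=\operatorname{diag}(1,-1,1,-1,\dots)$, and $M^\dagger M$ does not depend on the scalar. Write $\Delta_{I,I'}$ for minors and $[m]=\{1,\dots,m\}$.

Let $t_a$ be the diagonal matrix with $t$ in place $a$ and ones elsewhere. For $u,u'\in U^+_{>0}(\mathbb R)$, all minors of $ut_au'$ have degree at most one, and the top right minors have degree exactly one. The quantities $\chi_i(v),\chi_i(v')$ from (3) are ratios of a minor to a top right minor. So $ut_au'$ lifts the letter $a$. It follows that
$$M=u_1t_{w_1}u_2t_{w_2}\cdots u_\ell t_{w_\ell}u_{\ell+1},\qquad u_s\in U^+_{>0}(\mathbb R),\tag{10}$$
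lifts the word $w=w_1\cdots w_\ell$.

Put $y=\prod_{j\in J}u_j^-(1)$. By Lemma 1(b), $yMv$ lifts $w^-$ for some $v\in U^-(\mathcal O)$. Hence
$$v^\dagger(M^\dagger y^2M)v\quad\text{lifts }D(w).\tag{11}$$

### 6.1. Formula (2) holds for $\lambda=\operatorname{sh}(w)$

For a $k$-subset $I\subset[2n]$, let $g(I)$ be the degree of the minor of $M$ in rows $I$ and the last $k$ columns.

**Lemma 5.** *$g(I)$ is the largest size of a subword $A$ with the following property: for every $m$, each strictly decreasing subsequence of $A$ in letters $\le m$ has length at most $|I\cap[m]|$.*

*Proof.* A minor $\Delta_{I,I'}(u_s)$ is positive if $I\le I'$ entrywise, and zero otherwise. By Cauchy–Binet,
$$g(I)=\max_{I\le I_1\le\dots\le I_\ell}\#\{s:w_s\in I_s\}.$$
Write $I=\{i_1<\dots<i_k\}$. Given such a chain, the letters $w_s$ that occur as the $j$th element of $I_s$ form a weakly increasing subsequence with letters $\ge i_j$. The union of these subsequences has the stated property.

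Conversely, let $A$ have that property. Define the *depth* of $p\in A$ as the length of the longest strictly decreasing subsequence of $A$ starting at $p$. Depths are at most $k$, and depth $\ge j$ implies $w_p\ge i_j$. Put
$$I_s(j)=\min\bigl(\{2n-k+j\}\cup\{w_p:p\in A,\ p\ge s,\ \operatorname{depth}p\ge j\}\bigr).$$
This is at least $i_j$, strictly increasing in $j$, and weakly increasing in $s$.

If $s\in A$ has depth $j$, then $I_s(j)=\min(2n-k+j,w_s)$. So either $I_s(j)=w_s$, or $I_s$ contains the whole interval $[2n-k+j,2n]$ and $w_s$ lies in it. In both cases $w_s\in I_s$. ∎

Write $\Lambda(w)=(\Lambda_1,\dots,\Lambda_{2n})=\hat\lambda$. By (11), $\Lambda_1+\dots+\Lambda_k$ is the degree of the top right $k\times k$ minor of $M^\dagger y^2M$. Jacobi's identity gives
$$\Delta_{[k],I'}(M^\dagger)=\Delta_{(I')^c,[k]^c}(M)/\det M.$$
All terms of the Cauchy–Binet expansion are nonnegative. Therefore
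$$\Lambda_1+\dots+\Lambda_k=\max_{I,I'}\bigl(g(I)+g((I')^c)\bigr)-\ell,\tag{12}$$
where $|I|=k$, and $I'$ is obtained from $I$ by replacing some elements $2r-1$ by $2r\notin I$.

For such pairs, $|I\cap[2r]|+|(I')^c\cap[2r]|=2r$. By Lemma 5, each term of (12) comes from a pair $A,A'$ allowed in (2).

Conversely, take an allowed pair $A,A'$. Choose sets $I,I''$ with
$$|I\cap[2r]|=d_r(A),\qquad|I''\cap[2r]|=2r-d_r(A).$$
Whenever a block $\{2r-1,2r\}$ contributes one element, use the odd one. The conditions of Lemma 5 hold for $(A,I)$ and $(A',I'')$ at even $m$. They hold at $m=2r-1$ because the relevant length is at most $\min(d_{r-1}+1,d_r)$. The pair $I$, $I'=(I'')^c$ occurs in (12) for $k'=d_n(A)\le k$.

So the right side of (2) equals $\max_{k'\le k}(\Lambda_1+\dots+\Lambda_{k'})=\lambda_1+\dots+\lambda_k$.

### 6.2. Identification with Berele insertion

A King tableau is a semistandard tableau whose entries in row $r$ are at least $2r-1$. Berele insertion is row insertion, unless a letter $2r-1$ bumps a letter $2r$ out of row $r$. At the first such event, one discards the $2r$, deletes the $2r-1$ in cell $(r,1)$, and slides the hole out. This form of the rule is given in [RT, §2].

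Identify tableaux with their column words. We claim that $w$ and its Berele tableau have the same value of $P$. By Theorem A(1), it suffices to check one insertion. Knuth equivalent words have the same position $[\,\cdot\,]$, and hence the same $P$. So only an insertion with a cancellation needs an argument.

Let $c\,w'$ be the column word obtained by completing the ordinary row insertion, with $c$ its first column. Below row $r$, the bumping path runs straight down the first column. Thus $c$ contains $2r-1$ and $2r$, and
$$|c\cap[2s]|\le s\ \ (s<r),\qquad|c\cap[2r]|=r+1,\qquad|c\cap[2s]|\le s+1\ \ (s>r).\tag{13}$$
Berele's punctured tableau has column word $c'w'$, where $c'=c\setminus\{2r-1,2r\}$. Slides preserve its Knuth class [Fu, §2]; compare [KM]. It therefore suffices to prove $P(c)=P(c')$.

The $J$-operators do not affect full or empty blocks of a column, and they preserve (13). So $[c]_J=[c']_J$, and we may assume that $c$ is $J$-lowest. This means that a block meeting $c$ in one letter contributes its even letter. The dual $c^\dagger$ is the complementary column.

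We use the two-column jeu de taquin rule. For columns $C_1,C_2$, put $\pi(m)=|C_2\cap[m]|-|C_1\cap[m]|$. If $\pi$ has a positive maximum, first attained at $m$, then moving $m$ from $C_2$ to $C_1$ preserves the Knuth class of $C_1C_2$.

Take $(C_1,C_2)=(c^\dagger,c)$. Since $c$ is $J$-lowest, (13) shows that $\pi\le0$ before $2r-1$, that $\pi(2r-1)=1$ and $\pi(2r)=2$, and that $\pi\le2$ everywhere. Two applications of the rule move $2r$ and then $2r-1$. Hence $[c^\dagger c]=[(c')^\dagger c']$, proving the claim.

Now evaluate (2) on a King tableau of shape $\nu$. Greene's theorem bounds it by $\nu_1+\dots+\nu_k$. The letters $\le2r$ occupy at most $r$ rows, so every subword has $d_r\le r$. The bound is therefore attained by taking $A$ to be the first $k$ rows and $A'$ the whole word. Thus $\operatorname{sh}(w)$ is the Berele shape of $w$.

It follows that $P$ maps the King tableaux of shape $\lambda$ onto $\mathcal P(\lambda)$. Both sets have $\dim V^K_\lambda$ elements, by [Ki] and Theorem A(4). So this map is a bijection.

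Finally, $D(w_1\cdots w_s)$ is the middle factor of $D(w)$, and the highest weight of that factor is constant on a component. So $Q(w)$ determines Berele's up-down tableau. Both correspondences are bijections and their $P$-symbols agree, so this map on $Q$-symbols is also a bijection. This proves Theorem B. ∎

### 6.3. Proof of Theorem C

Put $z=t^{-1}$. Given $\mathcal L_{s-1}$, a choice of $\mathcal L_s$ is a line in $z^{-1}\mathcal L_{s-1}/\mathcal L_{s-1}$, and $w_s$ specifies its Schubert cell. Thus
$$\mathcal L_s=u_1t_{w_1}\cdots u_st_{w_s}\mathcal L_0$$
defines a surjection $U^+(\mathbb C)^\ell\to\Omega_w$.

The matrix $\iota'=Ry^2$ has diagonal blocks $\left(\begin{smallmatrix}1&0\\-2&-1\end{smallmatrix}\right)$. It is conjugate to $\iota$ by a constant upper triangular matrix, and such matrices preserve $\Omega_w$. So we may use $\iota'$ in place of $\iota$.

The Jordan types in question are constant on a dense open subset of $U^+(\mathbb C)^\ell$. This subset meets $U^+_{>0}(\mathbb R)^\ell$, so we may assume that all $u_s$ are totally positive. Passing to a prefix, we may also assume $s=\ell$.

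Now $\mathcal L_\ell=M\mathcal L_0$ with $M$ as in (10), and $M^{-1}\iota'M=R\,M^\dagger y^2M$. The outer factors in (3) of a lift lie in $U^-(\mathcal O)$. So by (11), this matrix has elementary divisors $z^{\pm\lambda_1},\dots,z^{\pm\lambda_n}$, where $\lambda=\operatorname{sh}(w)$. Hence
$$\mathcal L_\ell/(\mathcal L_\ell\cap\iota'\mathcal L_\ell)\cong\bigoplus_i\mathbb C[z]/(z^{\lambda_i}).\qquad∎$$

## 7. The poset invariant

Let $\Pi$ be a finite poset with order ideals $\Pi_1\subset\dots\subset\Pi_n=\Pi$. Assume that chains in $\Pi_r$ have at most $2r$ elements. Let $d_r(A)$ be the largest size of a chain in $A\cap\Pi_r$. Define $g_k$ by the right side of (2), with $|\Pi|$ in place of $|w|$.

A word gives such a poset. One position is below another if it is later and carries a smaller letter, and $\Pi_r$ consists of the positions with letters $\le2r$.

Consider finite families made of single red chains, each of cost $k$, and pairs of a red and a blue chain in a common $\Pi_r$, each of cost $2r$. Chains may be empty. The following is an analogue of Greene–Kleitman duality [GK].

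**Proposition 6.** *The differences $g_k-g_{k-1}$ form a partition, and*
$$|\Pi|-g_k=\max\bigl(|\text{union of red chains}|+|\text{union of blue chains}|-\text{cost}\bigr).$$
*The size of this partition is $|\Pi|-2c$, where $c$ is the least number of elements whose removal leaves a set with $d_r\le r$ for all $r$. For a word, $c$ is therefore the number of cancellations in Berele insertion.*

*Proof.* The coflow theorem of Cameron and Edmonds [CE] concerns a digraph with integer vertex weights. It says that the inequalities $\sum_{v\in C}x_v\le\text{weight}(C)$, over all directed cycles $C$, are totally dual integral, also when bounds on the $x_v$ are added.

Take a blue copy of $\Pi$ with all order relations directed upwards, and a red copy with all relations directed downwards. Add a hub $o$, a vertex $o_0$ of weight $k$, and vertices $o_r$ of weight $2r$ for $1\le r\le n$. All other weights are zero. Add arcs
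$$o\to o_0\to\text{red}\to o,\qquad o\to\text{blue},\qquad o\to o_r\to o,\qquad\text{blue }\Pi_r\to o_r\to\text{red }\Pi_r.$$
Require $0\le x_v\le1$ on the two copies, and $x_v=0$ elsewhere. The integral solutions are exactly the pairs $(A,A')$ in (2), and the directed cycles are exactly the single chains and pairs described above.

Integral duality says that $g_k+|\Pi|$ is the minimum, over families, of the cost plus the number of uncovered red and blue vertices. This is the displayed formula. It shows that $g_k$ is concave in $k$. Since $g_k$ is also nondecreasing and bounded, with $g_0=0$, its differences form a partition.

For the size, take an allowed pair $(A,A')$. For $p\in\Pi$, let $\rho(p)$ be the sum of the heights of the parts of $A$ and of $A'$ strictly below $p$. Attach to $p$ the interval
$$\bigl(\rho(p),\ \rho(p)+\mathbf 1_A(p)+\mathbf 1_{A'}(p)\bigr].$$
Along a chain in $\Pi_r$, these intervals are disjoint and lie in $(0,2r]$. Let $C_0$, respectively $C_1$, consist of the elements whose interval contains an even, respectively odd, integer. Then $d_r(C_i)\le r$ and $|C_0|+|C_1|=|A|+|A'|$. Thus $g_k\le|\Pi|-2c$. For $k\ge n$, equality is attained by taking $A=A'$ to be a largest set with $d_r\le r$ for all $r$. ∎
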